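# A Gapped Quantum Hall Fluid of Vortices in Arrays of Ordinary Josephson Junctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Two dimensional arrays of superconducting islands, coupled only by capacitors and tunnel junctions, are considered in the presence of static fluxes and offset charges. For every even $\eta\ne0$, a periodic array is constructed whose ground state is proved to be a quantum Hall fluid of vortices at filling factor $1/\eta$. The ground state is unique and has a gap of the order of the charging energy, uniformly in the size of the array. Each flux quantum binds $\eta$ Cooper pairs, and the Hall conductance is $\eta\,4e^2/h$. These properties hold in an explicit range of fluxes and offset charges, and they survive disorder. The arrays have a large unit cell and crossing wires.

## 1. Introduction

This paper proves that a static network of capacitors and Josephson junctions can have a quantum Hall ground state. Stern [1] observed that the offset charge $n_x$ of an array acts on its vortices as a magnetic field. At vortex density $n_x/\eta$, with $\eta$ even, he found a Chern–Simons saddle point with Hall conductance $\eta\,4e^2/h$. He left open for which parameters this fluid is the ground state, and what its gap is. We answer both questions for arrays that have the same form of Hamiltonian on a decorated triangular lattice.

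Section (2) motivates and defines the arrays, and ends with the theorem. Section (3) splits their Hamiltonian into a part with an exactly known ground state and a small remainder. Section (4) derives the gap and the Hall response, and Section (5) summarizes. The cluster expansion that controls the remainder is in Appendix A.

Related proposals for arrays [2–4] rest on mean field or continuum approximations, and the review [5] lists the location of the Hall phase as an open problem. The response in question is that of the bosonic integer quantum Hall state [6]. This state has been found numerically in a model with correlated hopping [7]. Solvable rotor models with a Hall conductance also exist [8,9], but their interactions are not Josephson couplings. The cancellation of phases between adjacent triangles used below is related to the construction of DeMarco and Wen [8]. The recent proofs of the Laughlin gap and its stability [10,11] concern pseudopotentials projected to a Landau level.

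Single Josephson circuits with a Chern number were found in Refs. [12,13], and our elementary cell is the five-junction circuit of Ref. [12] with different parameters. To our knowledge, no extended array has previously been proved to have a gapped Hall phase.

## 2. Hall transport in a decorated array – motivation and formulation

An array of islands $\mu$, with phases $\phi_\mu$ and Cooper pair numbers $n_\mu=-i\partial/\partial\phi_\mu$, is described by

$$H=2e^2\sum_{\mu\nu}(n_\mu-n_{x,\mu})\hat C^{-1}_{\mu\nu}(n_\nu-n_{x,\nu})-\sum_{\langle\mu\nu\rangle}E_{\mu\nu}\cos(\phi_\mu-\phi_\nu-A_{\mu\nu}).\tag{1}$$

A small circuit with three terminals can have a ground state with Chern number $p$ as a function of the terminal phases. It then acts on average as a gyrator of conductance $p\,4e^2/h$. A triangular lattice of ideal gyrators would have Hall conductance $2p\,4e^2/h$, since there are two triangles per site.

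A real circuit also carries a supercurrent, which tends to lock the phases of its terminals. We suppress the supercurrent by connecting many copies in parallel with shifted phases, a device familiar from two-terminal circuits [14]. The supercurrents then cancel while the Chern numbers add. Throughout, $\eta=2p$.

**The cell.** Two small islands, with phases $\chi_k$ and numbers $N_k$, are attached to terminals with phases $x=(x_1,x_2,x_3)$:

$$\begin{aligned}h_{\rm cell}(x)=U\sum_{k=1,2}(N_k-n_g)^2-E_J\Big[&\tfrac52\cos(\chi_1-\chi_2)+\cos(\chi_1-x_1)+\cos(\chi_2-x_2)\\&+\cos(\chi_1-x_3-\tfrac\pi3)+\cos(\chi_2-x_3+\tfrac\pi3)\Big].\end{aligned}\tag{2}$$

Here $n_g=\frac12-3E_J/8U$, and $U/E_J$ is large and fixed. Lemma 1 below shows that the cell has a gap of at least $\Delta>0$ and Chern number $\pm1$. Exchanging terminals 1 and 2 reverses the sign.

**The block.** An $M_1\times M_2$ grid is a parallel connection of $M_1M_2$ identical cells that see the phases $x+(2\pi k/M_1,\,2\pi l/M_2,\,0)$, for $0\le k<M_1$ and $0\le l<M_2$. The shifts are fixed fluxes. A block consists of $|p|$ grids of size $M\times M$, whose cells have the sign of $p$, and $|p|$ grids of size $(M-1)\times(M+1)$, whose cells have the opposite sign. Its Chern number is $p$. We denote its Hamiltonian by $h(x)$.

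**The array.** Main islands $i$ form a triangular lattice $\Lambda=(\mathbb Z/L)^2$ with graph distance $d(i,j)$. The triangles $T$ are $(i,i+e_1,i+e_1+e_2)$ and $(i,i+e_1+e_2,i+e_2)$, with vertices in counterclockwise order. Each triangle holds one block, whose terminal $i$ has phase $x_{T,i}=\phi_i+\alpha_{T,i}$. The $\alpha_{T,i}$ are Peierls phases. The Hamiltonian is the following special case of (1):

$$H=\varepsilon\sum_{i,j}G_{ij}(n_i-n_{x,i})(n_j-n_{x,j})+\sum_Th(x_T),\qquad\varepsilon=\Delta M^{-10}.\tag{3}$$

The real symmetric matrix $G$ is the normalized inverse capacitance matrix of the main islands. We assume only that

$$G\ge1,\qquad|G_{ij}|\le\lambda e^{-d(i,j)/\lambda}.\tag{4}$$

Let $T$ and $T'$ be the triangles to the left and right of the edge $i\to j$. The two blocks and the two islands enclose a loop. Its flux $f_{ij}=f_{ji}$, in units of $h/2e$, equals

$$\tilde f_{ij}=\frac1{2\pi}\big[(\alpha_{T,i}-\alpha_{T,j})-(\alpha_{T',i}-\alpha_{T',j})\big]\tag{5}$$

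up to an integer. The $\tilde f_{ij}$ sum to zero over all edges, so the net number of vortices $N_v=\sum_{\langle ij\rangle}f_{ij}$ is an integer. The fluxes are otherwise arbitrary.

The mismatch between flux and offset charge is measured by

$$\delta_i=k_i+n_0+p\sum_{j\sim i}f_{ij}-n_{x,i},\qquad\beta_i=\sum_jG_{ij}\delta_j,\qquad\beta=\max_i|\beta_i|.\tag{6}$$

Here $n_0$ is a constant of the block, given in Lemma 3, and the integer $k_i$ is chosen so that $|\delta_i|\le\frac12$.

We also allow *imperfections of size $\zeta$*. Every Peierls phase and small-island offset may change by up to $\zeta$, and every junction energy by up to $\zeta\varepsilon$. Every element of $2e^2\hat C^{-1}$ may change by up to $\zeta\varepsilon e^{-d/\lambda}$, where a small island is located at the first vertex of its triangle. If $\lambda$ exceeds the screening length, this includes small capacitances across all the junctions.

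Finally, fluxes $\theta_1,\theta_2$ may thread the holes of the torus. We add $\theta_b$ to $\alpha_{T,i}$ whenever the step from the first vertex of $T$ to $i$ takes the $b$-th coordinate from $L-1$ to $0$. These twists leave (5) unchanged. For a normalized ground state $\psi(\theta)$, the Kubo Hall conductance is [15]

$$\sigma_{xy}(\theta)=\frac{4e^2}h\,4\pi\,{\rm Im}\langle\partial_1\psi,\partial_2\psi\rangle .\tag{7}$$

**Theorem.** *Fix an even $\eta\ne0$, $\lambda\ge1$ and $0<\xi<\frac12$. For every sufficiently large $M$ there is a $\zeta>0$ with the following property. Let $L\ge4$, let $G$ obey (4), and let $\beta\le\frac12-\xi$. Then, for all imperfections of size $\zeta$ and all twists:*

*(a) The ground state is unique, and the gap above it, counting all charge sectors, is at least $(1-2\beta-\xi)\varepsilon$. If $G=1$, all $|\delta_i|$ are equal and there are no imperfections, the gap is at most $(1-2\beta+\xi)\varepsilon$.*

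*(b) The total number of Cooper pairs in the ground state is $\sum_ik_i+\eta N_v$.*

*(c) The average of $\sigma_{xy}(\theta)$ over the twists is exactly $\eta\,4e^2/h$. The variations with $\theta$ of $\sigma_{xy}$ and of the ground state energy are exponentially small in $L$.*

## 3. The effective Hamiltonian for the main islands

We first show that a block is an almost ideal gyrator. We then use it to define integer charges on the main islands, and rewrite (3) in terms of them.

**Lemma 1.** *For large $U/E_J$, the ground state of (2) is nondegenerate for all $x$, with a gap of at least some $\Delta>0$. Its Chern number over $(x_1,x_2)$ is $\pm1$.*

*Proof.* Set $E_J=2$. As $U\to\infty$, all states with some $N_k\notin\{0,1\}$ acquire energies of order $U$, while the Josephson terms stay bounded. After subtracting a constant, the resolvent therefore converges in norm, uniformly in $x$, to that of the compression onto the four remaining states. It suffices to prove the lemma for this compression.

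In the basis $|00\rangle$, $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$, $|11\rangle$, it is

$$\begin{pmatrix}0&-\bar w_+&-\bar w_-&0\\-w_+&-1&0&-\bar w_+\\-w_-&0&4&\bar w_-\\0&-w_+&w_-&3\end{pmatrix}.$$

Here $w_\pm=(z_1\pm z_2)/\sqrt2$, with $z_1=e^{-ix_1}+e^{-i(x_3+\pi/3)}$ and $z_2=e^{-ix_2}+e^{-i(x_3-\pi/3)}$. Thus $\sqrt2\,w_+=\sum_ae^{-ix_a}$ and $|w_-|^2\le8$. The lowest eigenvalue satisfies $E\le-1$.

Suppose a ground vector $(c_0,c_+,c_-,c_2)$ has $c_0=0$. Row 3 gives $c_-=-\bar w_-c_2/(4-E)$. With $y=|w_-|^2/(4-E)\le\frac85$, rows 1 and 4 give

$$y\,|c_2|=|w_+c_+|=(3-E-y)\,|c_2|.$$

Since $3-E-y\ge\frac{12}5$, we get $c_2=c_-=0$ and $w_+=0$. The vector is then $|+\rangle$, with $E=-1$.

A common shift of the $x_a$ is a unitary transformation, so we may set $x_3=0$. The zeros of $w_+$ are $(x_1,x_2)=\pm(2\pi/3,-2\pi/3)$.

- At the first zero $|w_-|^2=6$. The submatrix on $|00\rangle,|-\rangle$ has the eigenvalue $2-\sqrt{10}<-1$, so $|+\rangle$ is not a ground vector.
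- At the second zero $w_\pm=0$. The matrix is diagonal and $|+\rangle$ is its unique ground vector.

A degenerate ground space would contain a vector with $c_0=0$, so there is no degeneracy anywhere. The gap is uniform by compactness.

The projection of $|00\rangle$ on the ground state vanishes only at the second zero. Near it, row 1 gives $c_0/c_+=\bar w_+$ to first order, and $w_+$ winds once. Hence the Chern number is $\pm1$. ∎

Let $E(x)$ and $P(x)$ be the ground state energy and projection of a block, and let $\hat N$ be the number of pairs on its small islands. Terminal indices $a,b$ are taken modulo 3.

**Lemma 2.** *The block has a gap of at least $\Delta$. It has a smooth normalized ground state $v(x)$, $x\in\mathbb R^3$, such that*

$$v(x+2\pi e_a)=e^{ip(x_{a+1}-x_{a-1})/2}\,v(x),\qquad\Big(\hat N-i\sum_a\partial_a\Big)v=\nu v,\tag{8}$$

$$\langle v,-i\partial_av\rangle=\frac p{4\pi}(x_{a-1}-x_{a+1})+q_a+\mathcal A_a(x).\tag{9}$$

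*Here $q_a$ and $\nu$ are constants, $2\nu$ is an integer, and $\mathcal A_a$ is a periodic function of the phase differences. Let $g_{ab}={\rm Re}\langle\partial_av,(1-P)\partial_bv\rangle$. There are constants $\bar E,\bar g_{ab}$ such that*

$$|\mathcal A_a|,\quad|E-\bar E|/\Delta,\quad|g_{ab}-\bar g_{ab}|\ \le\ \rho,\tag{10}$$

*where $\rho$ decreases faster than any power of $M$. The first and second derivatives of $P$ have norms $O(M^2)$ and $O(M^4)$.*

*Proof.* Shifting all $x_a$ by $s$ conjugates a cell by $e^{-is\hat N}$. Its ground state can therefore be written as $e^{-ix_3\hat N}v_0(y)$, with $y=(x_1-x_3,x_2-x_3)\in\mathbb R^2$. This vector is annihilated by $\hat N-i\sum_a\partial_a$.

The Berry curvature of $v_0$ is periodic with integral $\pm2\pi$. It equals its mean plus the curl of a periodic field. Choose the phase of $v_0$ so that its connection is $\pm(y_1dy_2-y_2dy_1)/4\pi$ plus a periodic form. The connection of the cell is then $\pm(x_{a-1}-x_{a+1})/4\pi$ plus a smooth periodic function of $y$. The energy and $g_{ab}$ are also smooth periodic functions of $y$.

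Let $v$ be the product of the ground states of the cells. The connection, the energy and $g_{ab}$ are additive over cells. Summing a periodic function over a grid keeps only its Fourier modes in $M_1\mathbb Z\times M_2\mathbb Z$, multiplied by $M_1M_2$. Smoothness makes the nonconstant part smaller than any power of $M$. This proves (9) and (10).

The vector $v(x+2\pi e_a)$ is a phase times $v(x)$, and (9) fixes the gradient of this phase. The remaining constants are removed by multiplying $v$ by a plane wave, which changes only $q_a$ and $\nu$. This proves (8). Shifting all three $x_a$ by $2\pi$ in (8) gives $e^{2\pi i\nu}=(-1)^p$, so $2\nu$ is an integer. The derivative bounds follow from the product rule for $O(M^2)$ cells. ∎

We now subtract from $n_i$ the part that excites the blocks, as in Kato's adiabatic transport. A subscript $T$ denotes evaluation at $x_T$. Define

$$Y_i=-i\sum_{T\ni i}[\partial_{\phi_i}P_T,P_T],\qquad B_i=Y_i+\sum_{T\ni i}\mathcal A_{T,i},\qquad m_i=n_i-n_{x,i}-\delta_i-B_i.\tag{11}$$

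Since $[[\partial P,P],P]=\partial P$, the self-adjoint operator $m_i$ commutes with every $P_T$. Let $\Pi_i=\prod_{T\ni i}P_T$, and let $F_i$ be the projection on the kernel of $m_i$ within the range of $\Pi_i$.

**Lemma 3.** *Take $n_0=2\sum_aq_a-2\nu$. On the range of $\Pi_i$ the spectrum of $m_i$ consists of integers. The $F_i$ commute with one another, with every $m_j$, and with every $h_T-E_T$. Their product projects on the single vector*

$$\Omega\propto\prod_ie^{il_i\phi_i}\bigotimes_Tv(x_T),\qquad l_i=k_i-2\nu+p\sum_{j\sim i}f_{ij}-\frac p2\sum_{j\sim i}\tilde f_{ij}.\tag{12}$$

*Proof.* Write a wave function in the range of $\Pi_i$ as $u\bigotimes_{T\ni i}v(x_T)$. Each neighbor $j$ follows $i$ in one triangle and precedes it in another. Its phase $\phi_j$ therefore cancels when (8) is multiplied, or (9) is summed, over the six triangles at $i$. Also, $i$ occurs twice as each terminal.

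Using (5), periodicity in $\phi_i$ and the action of $m_i$ become

$$u(\phi_i+2\pi)=e^{i\pi p\sum_j\tilde f_{ij}}u(\phi_i),\qquad m_iu=(-i\partial_{\phi_i}-l_i)u.\tag{13}$$

The function $e^{il_i\phi_i}$ obeys this boundary condition, so the spectrum is integer.

To see the commutation relations, restrict each $\phi_i$ to $[0,2\pi)$. For each $T$, choose a unitary on the block that depends measurably on its three phases and maps a fixed unit vector to $v(x_T)$. Conjugate all operators by the product of these commuting unitaries. We call the result the *product frame*. Its tensor factors are the main islands and the blocks.

In this frame $\Omega$ is a product vector. By (13), $F_i$ projects island $i$ and its six blocks on their factors of $\Omega$. Hence the $F_i$ commute, and their product is $|\Omega\rangle\langle\Omega|$. The operator $h_T-E_T$ annihilates $F_i$ if $i\in T$, and otherwise does not act on island $i$. It commutes with all the block projections, and so with $F_i$.

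The operator $m_j$ commutes with $F_j$ by definition. If $d(i,j)\ge2$, it does not act on island $i$. Finally, let $i,j$ be neighbors sharing the triangles $T,T'$, and restrict to the range of $P_TP_{T'}$. The phase $\phi_i$ enters (8) and (9) with opposite signs for $T$ and $T'$. It drops out of both the action of $m_j$ and its boundary condition. So $m_j$ does not act on island $i$ in this sector either, and it commutes with $F_i$. ∎

Call island $i$, its six neighbors and its six blocks the *star* of $i$. In the product frame, $m_i$, $B_i$ and all operators of the blocks at $i$ act on this star.

We next split the Hamiltonian. Take a large number $R$, put $r=\lceil\ln^2R\rceil$, and call two sites *linked* if their distance is at most $r$. We choose first $R$ large, then $M$ large, and then $\zeta$ small, all independently of $L$. Operators are understood as quadratic forms, written $H[u]$, on the Sobolev space $H^1$ of all the phases.

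Substituting (11) in (3) gives $H=H_0+V+\text{const}$, where

$$H_0=\varepsilon\sum_{d(i,j)\le r}G_{ij}m_im_j+2\varepsilon\sum_i\beta_im_i+\sum_T(h_T-E_T),\tag{14}$$

$$V=\varepsilon\sum_{i,j}G_{ij}V_{ij}+2\varepsilon\sum_i\beta_iB_i+\sum_T(E_T-\bar E)+\varepsilon\sum_{d(i,j)>r}G_{ij}m_im_j,\tag{15}$$

$$V_{ij}[u]={\rm Re}\big(2\langle m_iu,B_ju\rangle+\langle B_iu,B_ju\rangle\big)-\bar g_{ij}\|u\|^2.$$

Here $\bar g_{ij}$ is the sum of the appropriate $\bar g_{ab}$ over the triangles containing both $i$ and $j$. Imperfections are added to $V$.

By Lemma 3, $H_0$ commutes with all the $F_i$, and $H_0\Omega=0$. To bound it from below, put

$$K_i=\varepsilon m_i^2+\tfrac13\sum_{T\ni i}(h_T-E_T),\qquad\gamma=(1-2\beta-\xi/2)\varepsilon\ge\xi\varepsilon .$$

For large $R$ the truncated matrix $G$ in (14) is at least $1-\xi/2$. On the range of $\Pi_i$ we have $|m_i|\le m_i^2$. On its complement we use $|m_i|\le m_i^2+\frac14$, which costs at most $\varepsilon/4$. For large $M$ this cost is covered by a fraction $\xi/2$ of the block energy in $K_i$, which is there at least $\Delta/3$. Thus

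$$H_0\ge\frac\gamma\varepsilon\sum_iK_i\ge\gamma\sum_i(1-F_i).\tag{16}$$

**Lemma 4.** *One can write $V=\sum_XV_X$, where each $X\subset\Lambda$ is connected by links and $V_X$ acts on the stars of $X$, so that for every $A\subset\Lambda$*

$$\sum_{X\subset A}R^{|X|}\,|V_X[u]|\le\frac1{2R}\big(H_0[u]+\gamma|A|\,\|u\|^2\big).\tag{17}$$

*Proof.* Below, $c$ denotes constants independent of $R$, $M$ and $L$. Fix $i,j$, and put $\Pi=\Pi_i\Pi_j$ and $u'=(1-\Pi)u$. Each term of $Y_j$ takes one block out of its ground state. Hence

$$\Pi Y_j\Pi=0,\qquad{\rm Re}\,\Pi Y_iY_j\Pi=\Pi\sum_{T\ni i,j}g_{T,ij}.$$

By Lemma 2, the norms of $Y_j$, $Y_iY_j$ and $[m_i,Y_j]$, and also $|\bar g_{ij}|$, are at most $cM^4$. Since $m_i$ commutes with $\Pi$,

$$|\langle m_iu,Y_ju\rangle|\le|\langle m_iu,Y_ju'\rangle|+|\langle u',m_iY_j\Pi u\rangle|\le cM^4\|u'\|\,(\|m_iu\|+\|u\|).$$

Splitting $u=\Pi u+u'$ in the same way gives

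$$|\langle u,Y_ju\rangle|+\big|{\rm Re}\langle Y_iu,Y_ju\rangle-\bar g_{ij}\|u\|^2\big|\le cM^4\|u'\|\|u\|+6\rho\|u\|^2.$$

The terms containing $\mathcal A$ are at most $c\rho M^4(\|m_iu\|+\|u\|)\|u\|$.

Each of $\varepsilon\|m_iu\|^2$, $\varepsilon\|u\|^2$ and $\Delta\|u'\|^2/3$ is bounded by $\mathcal E_{ij}=K_i[u]+K_j[u]+\varepsilon\|u\|^2$. Therefore, for $i\in T$,

$$\varepsilon|V_{ij}[u]|+\varepsilon|B_i[u]|+|(E_T-\bar E)[u]|\le c\big(M^4\sqrt{\varepsilon/\Delta}+\rho M^{10}\big)\mathcal E_{ij}\le\frac cM\,\mathcal E_{ij}.\tag{18}$$

Each term of the last sum in (15) is at most $|G_{ij}|\mathcal E_{ij}$.

The imperfections are bounded terms, or are linear or quadratic in the charges $n_\mu-n_{x,\mu}$. The square of each such charge is bounded by an $M$-dependent multiple of $K_i+\varepsilon$, where $i$ is its location. So the imperfections that involve $i$ and $j$ total at most $c_M\zeta e^{-d(i,j)/\lambda}\mathcal E_{ij}$.

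Assign each term involving $i$ and $j$ to a shortest linked path $X$ between them, so that $|X|\le2+d(i,j)/r$. For large $R$ we have $R^{|X|}\le R^2e^{d(i,j)/2\lambda}$. There are at most $6d$ sites at distance $d\ge1$ from a given site. The left side of (17) is thus at most

$$cR^2\Big(\frac1M+c_M\zeta+\sum_{d>r}d\,e^{-d/2\lambda}\Big)\sum_{i\in A}\big(K_i[u]+\varepsilon\|u\|^2\big).$$

The sum over $d>r$ decreases faster than any power of $R$. Choosing $R$, $M$ and $\zeta$ in this order, and using (16), gives (17). ∎

## 4. The quantum Hall fluid of vortices

### 4.1 General discussion

Before completing the proof, we describe what the theorem says about a uniform array with flux $f=3f_{ij}$ per unit cell. The mismatch (6) is then

$$\delta=\eta f-(n_x-n_0)\pmod 1.$$

It vanishes when the vortex filling factor $f/(n_x-n_0)$ is $1/\eta$, which is the condition of Ref. [1].

In the state (12) the phases of the main islands are independent and uniformly distributed, so the vortices are not frozen into a lattice. This happens although each junction energy is far larger than $\varepsilon$. The Berry phases (9) take the place of the Chern–Simons transformation, and attach charge to flux.

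To see this attachment, add one flux quantum, spread evenly over a large array. Each $\delta_i$ moves by $\eta/L^2$ and the $k_i$ do not change. By part (b), the new ground state holds exactly $\eta$ more Cooper pairs. This is the Středa relation for the conductance in part (c).

For $G=1$ the theorem covers the whole $(f,n_x)$ plane, apart from strips of width $2\xi$ around $|\delta|=\frac12$. It determines the gap to be $(1-2|\delta|)\varepsilon$, within $\xi\varepsilon$. It also allows any random offset charges with $|\delta_i|\le\frac12-\xi$.

Now give the main islands a ground capacitance $C_0$ and a nearest neighbor capacitance $C_1$. Then (4) holds with $\varepsilon=2e^2/(C_0+9C_1)$, because the lattice Laplacian has its spectrum in $[0,9]$. For uniform $\delta$ the condition on $\beta$ becomes

$$|\delta|\le\Big(\frac12-\xi\Big)\frac{C_0}{C_0+9C_1}.$$

Every finite ratio $C_1/C_0$ is allowed, with $M$ chosen accordingly. The charges may therefore interact logarithmically, as in Ref. [1], over an arbitrarily long but fixed distance. As this distance grows, the proven region narrows toward the line of filling factor $1/\eta$.

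### 4.2 The gap, the charge and the Hall conductance

Appendix A proves the following statement from Lemma 3 and the bounds (16) and (17).

**Lemma 5.** *If $R$ is large enough, depending only on $\xi$, then for every $0\le s\le1$ the operator $H_0+sV$ has a unique ground state and a gap of at least $(1-\xi/2)\gamma$.*

**Part (a).** The lower bound follows from $(1-\xi/2)\gamma\ge(1-2\beta-\xi)\varepsilon$.

For the upper bound, compare the energies of the ground state $\psi$ and of $\Omega$, using (17) with $A=\Lambda$. This gives $H_0[\psi]\le3\gamma L^2/R$. By (16), some site has $K_i[\psi]\le3\varepsilon/R$. Together with (11) and (18), this gives

$$\big|\langle n_i-n_{x,i}\rangle_\psi-\delta_i\big|\le\sqrt{3/R}+c/M\le\xi/2.$$

The states $e^{\pm i\phi_i}\psi$ are orthogonal to $\psi$, since they have a different charge. For $G=1$ their mean excitation energies are exactly $\varepsilon(1\pm2\langle n_i-n_{x,i}\rangle_\psi)$. The smaller of the two is at most $(1-2\beta+\xi)\varepsilon$.

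**Part (b).** The forms $H_0+sV$ have a common domain and depend continuously on $s$ and $\theta$. They are periodic in $\theta$, and they conserve the total charge. By Lemma 5 their ground state projection is continuous. Its charge and its Chern number over $\theta$ are integers, so both can be computed at $s=0$.

By (8) and (12), the charge of $\Omega$ is

$$\sum_il_i+2L^2\nu=\sum_ik_i+2pN_v.$$

**Part (c).** The average of (7) is $4e^2/h$ times the Chern number. Evaluating the wave function (12) at $\phi_i=0$ identifies the line bundle of $\Omega(\theta)$ with the tensor product of the bundles of the blocks. So the Chern numbers of the blocks add.

A block that depends on at most one twist contributes zero. Exactly two blocks depend on both. Their terminal phases are shifted by $(0,\theta_1,\theta_1+\theta_2)$ and by $(0,\theta_1+\theta_2,\theta_2)$. By (9), the curvature of a block is

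$$\frac p{2\pi}\sum_adx_a\wedge dx_{a+1}$$

plus the curl of a periodic field. For each of the two blocks this form becomes $(p/2\pi)\,d\theta_1\wedge d\theta_2$. The Chern number is therefore $2p=\eta$.

The exponential estimates in (c) are proved at the end of Appendix A, which completes the proof of the theorem.

## 5. Conclusions

We have constructed arrays of capacitors and tunnel junctions whose ground state is a quantum Hall fluid of vortices, for every filling factor $1/\eta$ with $\eta$ even. The gap excludes absorption at low frequency, and the insensitivity of the energy to twists excludes a superfluid response. The Hall resistance is then $h/(4e^2\eta)$, the value predicted in Ref. [1]. For these arrays we also obtain a region of stability, a bound on the gap, and robustness against disorder.

The result has limits. The blocks contain crossing wires and many junctions, and we have not estimated the smallest usable $M$. The gap is small compared with $E_J$, and the internal parameters of the blocks must be accurate. We have not treated strictly vanishing ground capacitance or the hierarchy of other filling factors. Whether the undecorated square array has a Hall phase remains open.

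## Appendix A – The cluster expansion

The method follows Yarotsky [16], whose theorems concern translation invariant, finite range perturbations of a classical Hamiltonian. Our $H_0$ is not classical, and our perturbation is disordered and of infinite range, so we give the argument in full.

Work in the product frame, absorb $s$ in $V$, and set $\gamma=1$ and $t=\ln R$. We use (17) only with $1/R$ in place of $1/2R$.

**One time step.** For $z\in\mathbb C^\Lambda$ put $H(z)=H_0+\sum_X(\prod_{i\in X}z_i)V_X$. Suppose that $z$ is supported in $A$ and $|z_i|\le R$. By (17), $H(z)$ is a holomorphic family of m-sectorial operators [17], with

$${\rm Re}\,H(z)\ge(1-1/R)H_0-|A|/R.$$

Let $A^+$ consist of $A$ and its nearest neighbors. Then $H(z)$ commutes with $F_i$ for $i\notin A^+$. For $S$ disjoint from $A^+$, define

$$\mathcal T_{A,S}=\sum_{B\subset A}(-1)^{|A\setminus B|}e^{-tH(1_B)}\prod_{i\in S}(1-F_i)\prod_{i\notin A^+\cup S}F_i,$$

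where $1_B$ is the indicator function of $B$. By inclusion and exclusion, $\sum_{A,S}\mathcal T_{A,S}=e^{-t(H_0+V)}$.

Replace $1_B$ by $z1_B$ in this definition. By (16), the resulting holomorphic function has norm at most $2^{|A|}R^{|A|/R}R^{-(1-1/R)|S|}$. It vanishes whenever $z_i=0$ for some $i\in A$. The Schwarz lemma in each variable, together with $R^{1/R}\le2$, gives

$$\|\mathcal T_{A,S}\|\le(4/R)^{|A|+|S|}.\tag{A1}$$

Each $\mathcal T_{A,S}$ is of trace class, since $H_0$ is bounded below by a positive multiple of $\sum_\mu n_\mu^2$ minus a constant.

**Factorization.** Let $D=A^+\cup S$. Its *core* consists of the islands in $D$ and the blocks whose three vertices lie in $D$. The conditions $F_i=1$ for $i\notin D$ put all factors outside the core in the state $\Omega$. They define a subspace that reduces every $H(1_B)$ with $B\subset A$.

On this subspace, the terms $m_im_j$, $m_i$ and $h_T-E_T$ of (14) vanish unless all their sites lie in $D$. Each surviving term, and each $V_X$ with $X\subset A$, acts on the core of a single linked component of $D$. Hence $\mathcal T_{A,S}$ is a tensor product of operators on these cores, times the projection on $\Omega$ elsewhere. Each factor depends only on the parts of $A$ and $S$ in its component.

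**Polymers.** Expand $Z_N={\rm Tr}\,e^{-Nt(H_0+V)}$ in sequences $(A_k,S_k)$, with $k\in\mathbb Z/N$. Join two points of $\Lambda\times\mathbb Z/N$ if they are linked at equal times, or are the same site at consecutive times. This graph has degree at most $q=8r^2$.

A *polymer* is a connected set $\Gamma$ in this graph. Two polymers are *incompatible* if their union is connected. By the factorization, the trace of a sequence is a product over the components of $\bigcup_kD_k\times\{k\}$. Thus $Z_N$ is the partition function of compatible polymers. The weight $w(\Gamma)$ sums the traces of the at most $2^{|\Gamma|}$ sequences with support $\Gamma$.

Let $\ell(\Gamma)$ be the number of times that $\Gamma$ occupies. Each such sequence obeys

$$\sum_k(|A_k|+|S_k|)\ge\max\big(\ell(\Gamma),|\Gamma|/7\big).$$

If $\ell(\Gamma)<N$, one time step is $|\Omega\rangle\langle\Omega|$, and (A1) gives

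$$|w(\Gamma)|\le\tau^{\ell(\Gamma)}\big[2(4/R)^{\xi/28}\big]^{|\Gamma|},\qquad\tau=(4/R)^{1-\xi/4}.\tag{A2}$$

If $\ell(\Gamma)=N$, use the trace norm for one step. Then (A2) holds with a prefactor that may depend on $L$ but not on $N$.

We use the theorem of Kotecký and Preiss [18] in the following form. Let $\omega(\Gamma)\ge0$, and suppose that for every $\Gamma$

$$\sum_{\Gamma'\text{ incompatible with }\Gamma}|w(\Gamma')|\,e^{|\Gamma'|+\omega(\Gamma')}\le|\Gamma|.\tag{A3}$$

Then $\ln Z_N=\sum_{\mathcal C}\Phi(\mathcal C)$, where $\mathcal C$ runs over *clusters*, which are sets of polymers connected by incompatibility. The term $\Phi(\mathcal C)$ depends only on the weights and incompatibilities in $\mathcal C$, analytically in the weights. Moreover,

$$\sum_{\mathcal C\text{ incompatible with }\Gamma}|\Phi(\mathcal C)|\exp\sum_{\Gamma'\in\mathcal C}\omega(\Gamma')\le|\Gamma|.\tag{A4}$$

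Take $\omega(\Gamma)=|\Gamma|+\ell(\Gamma)\ln(1/\tau)$. At most $(eq)^n$ polymers of size $n$ contain a given point. The polymers with $\ell<N$ therefore contribute to (A3) at most

$$(q+1)|\Gamma|\sum_{n\ge1}\big[2e^3q\,(4/R)^{\xi/28}\big]^n.$$

This is below $|\Gamma|/2$ for large $R$, since $q=O(\ln^4R)$. The other polymers have size at least $N$, and contribute less than $|\Gamma|/2$ once $N$ is large at fixed $L$. So (A3) holds.

**The spectrum.** A cluster that leaves some time unoccupied is the same as a cluster on an infinite time axis. Let $-\mathcal F$ be the sum of $\Phi$ over the clusters on that axis whose first time is $1$. By (A4), the clusters that meet a given time and last at least $N$ steps have total weight at most $L^2\tau^N$. Therefore, at fixed $L$,

$$\ln Z_N=-N\mathcal F+O(N\tau^N).$$

In terms of the eigenvalues $E_n$ of $H_0+V$, this says

$$\sum_ne^{-N(tE_n-{\rm Re}\,\mathcal F)}=1+O(N\tau^N).$$

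All terms are positive. Exactly one eigenvalue equals ${\rm Re}\,\mathcal F/t$, and the others exceed it by at least

$$\frac{\ln(1/\tau)}t=\Big(1-\frac\xi4\Big)\Big(1-\frac{\ln4}{\ln R}\Big)\ge1-\frac\xi2.$$

This proves Lemma 5.

**Dependence on the twists.** Call a cluster *small* if the sizes of its polymers sum to less than $L/2r$. For large $L$, a small cluster avoids a band of rows and a band of columns, each of width at least $L/3$. A gauge transformation that rotates main islands and whole blocks moves the twists into the middle of these bands.

The projections $F_i$ and the terms of $H_0$ and $V$ transform covariantly, and the weights are traces. By the factorization, the weights of a small cluster involve only terms near it. They are therefore independent of $\theta$. By (A4), all other clusters that meet a given time have total weight at most $L^2e^{-L/2r}$. Applied to $\mathcal F$, this proves the estimate for the energy in part (c).

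For the conductance, consider

$$Z(s_1,s_2)={\rm Tr}\;e^{-NtH(\theta+s_1e_1)}\,e^{-NtH(\theta+s_2e_2)}\,e^{-NtH(\theta)}.$$

Duhamel's formula and the gap give

$$\lim_{N\to\infty}\partial_{s_1}\partial_{s_2}\ln Z\big|_{s=0}=\big\langle\partial_1\psi,(1-|\psi\rangle\langle\psi|)\,\partial_2\psi\big\rangle .\tag{A5}$$

The imaginary part of (A5) determines (7).

The changes of $H$ are sums of terms of norm $O(|s_1|+|s_2|)$, each confined to one triangle. The spare factor of 2 in (17) lets us include them in $V$ for complex $|s_b|\le s_0$, with $s_0$ independent of $L$. The expansion then applies to $Z(s_1,s_2)$, analytically in $s_1$ and $s_2$.

A cluster contributes to (A5) only if it meets both the first and the second time interval. Those that do so by crossing the whole third interval have vanishing total weight as $N\to\infty$. The rest meet the last step of the first interval. Among these, the small clusters are again independent of $\theta$, by the same gauge transformation. By Cauchy's estimate, the others contribute at most $s_0^{-2}L^2e^{-L/2r}$. Hence $\sigma_{xy}(\theta)$ differs from its average by an amount exponentially small in $L$. ∎

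## References

[1] A. Stern, Phys. Rev. B 50, 10092 (1994); cond-mat/9403017.

[2] M. Y. Choi, Phys. Rev. B 50, 10088 (1994).

[3] A. A. Odintsov and Yu. V. Nazarov, Phys. Rev. B 51, 1133 (1995).

[4] X.-M. Zhu, Y. Tan and P. Ao, cond-mat/9507126; M. C. Diamantini, P. Sodano and C. A. Trugenberger, hep-th/9511168.

[5] R. Fazio and H. van der Zant, Phys. Rep. 355, 235 (2001).

[6] T. Senthil and M. Levin, Phys. Rev. Lett. 110, 046801 (2013); Y.-M. Lu and A. Vishwanath, Phys. Rev. B 86, 125119 (2012).

[7] Y.-C. He, S. Bhattacharjee, R. Moessner and F. Pollmann, Phys. Rev. Lett. 115, 116803 (2015).

[8] M. DeMarco and X.-G. Wen, arXiv:2102.13057.

[9] S. D. Geraedts and O. I. Motrunich, Ann. Phys. 334, 288 (2013); Z. Han and J.-Y. Chen, arXiv:2208.13785.

[10] OpenAI, "A Fock-space inequality and the Laughlin spectral gap" and "Uniform stability of the spherical Laughlin gap", preprints (2026), github.com/openai/math.

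[11] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[12] L. Peyruchat, J. Griesmar, J.-D. Pillet and Ç. Ö. Girit, arXiv:2009.03291.

[13] V. Fatemi, A. R. Akhmerov and L. Bretheau, arXiv:2008.13758.

[14] B. Douçot and J. Vidal, Phys. Rev. Lett. 88, 227005 (2002).

[15] Q. Niu, D. J. Thouless and Y.-S. Wu, Phys. Rev. B 31, 3372 (1985).

[16] D. A. Yarotsky, Commun. Math. Phys. 261, 799 (2006); math-ph/0412040.

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chapters VI, VII and IX.

[18] R. Kotecký and D. Preiss, Commun. Math. Phys. 103, 491 (1986).
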